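\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Optimal Suppression of Spontaneous Emission by a Combined Readout/Filter Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The circuit that measures a superconducting qubit also lets it radiate. Many filters reduce this loss, but it has not been known how much protection a circuit of a given size can offer at a given readout speed. Here we derive an upper limit on the radiative lifetime over a band of qubit frequencies. It holds for every passive lumped network with $N$ resonances that is capacitively and dispersively coupled to the qubit and probed above that band. We then construct a ladder of $N$ resonators, each serving as both readout mode and notch filter, that reaches the limit when the readout band is narrow compared with the detuning. The same ladder is optimal when the entire readout response is prescribed. For a transmon with the two-resonator response used in recent sub-100-ns readout, the calculated lifetime is at least 48~ms across 1~GHz. At equal readout response and resonator count, the gain over the best-tuned single-notch circuit is a factor of 11 across 1~GHz and 60 across 500~MHz.
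\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\IEEEPARstart{R}{adiative} decay of a qubit is governed by the electromagnetic environment at its transition frequency \cite{Purcell1946,Houck2008}. In circuit quantum electrodynamics (cQED) this environment includes the readout resonator \cite{Blais2004}, and a faster resonator means a shorter lifetime unless a filter is added \cite{Reed2010,Jeffrey2014}. Bronn \emph{et al.} \cite{Bronn2015} showed that one capacitor turns the readout resonator into its own notch filter. They predicted $T_1>1$~ms over 138~MHz for a resonator linewidth of 5~MHz. Later designs have improved both numbers, each by analyzing a particular circuit. To our knowledge, none comes with a statement of how far it is from the best possible circuit of its size.

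Here we determine that best circuit. We use the fact that one rational function of frequency gives both the readout signal, in the readout band, and the emission rate, in the qubit band. Its degree is set by the number of resonators, so a classical theorem of Zolotarev limits how large it can be in one band while remaining small in the other. We then show that the extremal function belongs to a physical circuit, a cascade of the sections introduced in Ref.~\cite{Bronn2015}, and we give its notch frequencies in closed form. We also solve the problem in which the whole readout response is fixed in advance, and we find that the best lifetime grows as the $2N$th power of the measurement time. Finally, we work out a two-resonator design for a transmon \cite{Koch2007} that needs no sub-fF capacitor. All results are analytical, and the numbers we obtain are evaluations of the stated formulas.

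%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Dispersive Readout and Filtering}

A common way to protect the qubit is to follow the readout resonator with one or more bandpass resonators \cite{Jeffrey2014,Sete2015,Yan2023}. A notch can instead be built into the readout resonator, through a capacitor \cite{Bronn2015}, the position of the output coupler \cite{Sunada2022}, or two-point coupling to the feedline \cite{Yen2024}. Spring \emph{et al.} combined the two approaches by placing one notch in the coupling between a readout resonator and a filter resonator \cite{Spring2024}. This is the design closest to ours, and the same architecture has since given a total measurement duration of 97~ns \cite{Spring2026}. Two notches have been obtained with additional transmission-line stubs, giving $T_1>1$~ms over 1.2~GHz in experiment \cite{Zhao2026} and over 1.5~GHz in simulation \cite{Escribano2026}. Multimode qubits avoid linear coupling to the resonator altogether \cite{Hazra2024}, and lie outside the present discussion.

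To compare readout circuits we need a description of the qubit that does not refer to any of them. Seen from its terminals by a weak probe near the readout frequency $\omega_R$, a qubit in state $i=0,1$ is a susceptance $\omega C_i$. We write $x=\omega^2$ throughout, and $x_R=\omega_R^2$. For a transmon of total capacitance $C_\Sigma$, whose two lowest transitions $\omega_{\rm ge}$ and $\omega_{\rm ef}$ have oscillator strengths 1 and 2, linear response gives
\begin{equation}\label{eq:C01}
\frac{C_\Sigma}{C_0}=\frac{x_R}{x_R-\omega_{\rm ge}^2},\qquad
\frac{C_\Sigma}{C_1}=\frac{2x_R}{x_R-\omega_{\rm ef}^2}-\frac{C_\Sigma}{C_0}.
\end{equation}
We take $C_0$ and $C_1$ to be constant across the readout band, which is the usual approximation of a frequency-independent dispersive shift. The derivations below use only $0<C_0<C_1$, and we define
\[
C_{10}=C_1-C_0,\qquad \sigma=1/C_0-1/C_1 .
\]
No rotating-wave approximation is made in the general results.

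\subsection{Relaxation Time}\label{sec:class}

Let $Y(s)$ be the admittance attached to the qubit, with $s=j\omega$ and $x=-s^2$, and let $G=\mathrm{Re}\,Y(j\omega)$. As in Ref.~\cite{Bronn2015}, the lifetime of a qubit at frequency $\omega$ is $T_1(\omega)=C_\Sigma/G$. We wish to protect a band $\mathcal Q=[\omega_1,\omega_2]$ that covers tuning, Stark shifts and fabrication spread. Readout takes place at a fixed qubit working point, in a higher band $\mathcal R=[\omega_3,\omega_4]$ of width $B$ centered on $\omega_R$. We set $x_k=\omega_k^2$.

A bare coupling capacitor gives $T_1\propto\omega^{-2}$, so a natural figure of merit is
\begin{equation}\label{eq:TQ}
T_{\mathcal Q}=\min_{\omega\in\mathcal Q}\,(\omega/\omega_2)^2\,T_1(\omega).
\end{equation}
The shortest lifetime in the band lies between $T_{\mathcal Q}$ and $(\omega_2/\omega_1)^2T_{\mathcal Q}$.

It is convenient to use the complex capacitance $c(s)=Y(s)/s$. We call a passive linear network \emph{admissible of order $N$} if
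\begin{enumerate}
\item $Y$ is rational with at most $2N+1$ finite poles,
\item $Y(0)=0$, and
\item $\mathrm{Re}\,c(j\omega)\ge-\epsilon C_0$ on $\mathcal Q$, where $0\le\epsilon<1$.
\end{enumerate}
The first condition allows two poles for each of $N$ resonators and one for the $RC$ time of the output coupler. The second says that there is no dc path. The third says that the network does not cancel the qubit's own susceptance. It holds with $\epsilon=0$ for a capacitive load, and with small $\epsilon$ whenever the loading is weak. The topology is arbitrary, and the network may be lossy, be nonreciprocal, or have several ports.

Passivity means that $Y$ is positive real (PR). We use the following standard facts \cite{Guillemin1957}. A real rational function is PR exactly when it is analytic for $\mathrm{Re}\,s>0$, has nonnegative real part on the imaginary axis, and has only simple poles with positive residues on that axis and at infinity. It remains PR if it is inverted, or if such a pole is wholly or partly subtracted. For a PR function in lowest terms, the odd part of the numerator divided by the even part of the denominator is a lossless (Foster) admittance.

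\subsection{Zolotarev's Function}

Let $K(m)$ be the complete elliptic integral with parameter $m$, and let $q(m)=\exp[-\pi K(1-m)/K(m)]$ be the nome. Define $m$, $\mu$ and $\zeta_N$ by
\begin{gather}
m=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)},\qquad q(\mu)=q(m)^{2N},\nonumber\\
\zeta_N=\frac{\mu}{2-\mu}\approx 8\,q(m)^{2N},\label{eq:zeta}
\end{gather}
where $q(m)=m/16+m^2/32+\cdots$. After fractional linear changes of both variables, the solution of Zolotarev's third problem \cite{Akhiezer1990} reads as follows. \emph{If a real rational function $r(x)$ of degree at most $2N$ obeys $0\le r\le z$ on $[x_1,x_2]$ and $|r|\ge1$ on $[x_3,x_4]$, then $z\ge\zeta_N$.} The value $z=\zeta_N$ is reached by the function $r_*$ given parametrically by
\begin{gather}
r_*=\frac{\zeta_N\,\mathrm{cn}^2(2NK(\mu)t\,|\,\mu)}{1-\zeta_N\,\mathrm{sn}^2(2NK(\mu)t\,|\,\mu)},\nonumber\\
\frac{(x-x_1)(x_4-x_2)}{(x_2-x_1)(x_4-x)}=\mathrm{sn}^2(K(m)t\,|\,m).\label{eq:rstar}
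\end{gather}
It has degree $2N$. Its zeros are $N$ double zeros in $(x_1,x_2)$, located at $t=(2k-1)/2N$ for $k=1,\dots,N$. It has $2N$ simple poles in $(x_3,x_4)$, and $r_*(x_3)=1$.

Zolotarev's functions underlie Cauer's elliptic filters \cite{Cauer1958} and Darlington's phase-difference networks \cite{Darlington1950}, and we borrow from both. In our problem, however, the two responses being compared come from one network with two different loads, and it is the admittance of that network that must be bounded and realized.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Circuit Realization}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Implementation}

The proposed circuit joins the qubit to the line impedance $Z_{\rm env}$ through $N+1$ series capacitors $C_{c,1},\dots,C_{c,N+1}$. Each of the $N$ nodes between them is connected to ground by the subcircuit of Ref.~\cite{Bronn2015}: a capacitor $C_{F,k}$ in series with a parallel resonator $L_{R,k}$, $C_{R,k}$. The complex capacitance of this branch is
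\begin{equation}\label{eq:branch}
\frac{C_F(1-xL_RC_R)}{1-xL_R(C_R+C_F)}=b+\frac{a}{1-x/\xi},
\end{equation}
where we have dropped the index $k$, and
\[
C_F=a+b,\qquad C_R=\frac{bC_F}{a},\qquad L_R=\frac{1}{\xi(C_R+C_F)}.
\]
Any positive $a$, $b$ and $\xi$ therefore correspond to positive elements. Branch $k$ shorts its node at $x=\xi_k$, and it resonates with the adjacent capacitors at a higher frequency. Each inductor thus supplies one notch in $\mathcal Q$ and one mode in $\mathcal R$. We first find the limit for all admissible networks, and then choose the elements of the ladder so as to reach it.

\subsection{Readout Contrast}

Let $S_i(\omega)$ be the scattering matrix among the external lines with the qubit in state $i$. We define the contrast $D=\|S_0-S_1\|/2$, using the operator norm. With the best choice of input, each probe photon adds $4D^2$ to the squared separation of the two output fields. A reflection phase difference of $180^\circ$ gives the largest value, $D=1$.

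The contrast can be bounded in terms of $Y$ alone, in the spirit of the theory of two-state switches \cite{Kurokawa1970}. Incident power waves $\mathbf a$ drive a short-circuit current $\mathbf t^T\mathbf a$ at the qubit terminals, and an rms voltage $v$ at those terminals radiates waves $\mathbf f v$. By superposition,
\[
S_i=S_{\rm short}+\frac{\mathbf f\,\mathbf t^T}{j\omega(c+C_i)}.
\]
The radiated power cannot exceed $G|v|^2$, so $\|\mathbf f\|^2\le G$. The available power $|\mathbf t^T\mathbf a|^2/4G$ cannot exceed the incident power, so $\|\mathbf t\|^2\le4G$. Both are equalities for a lossless network with one line. Since $\mathrm{Im}\,c=-G/\omega$, we obtain
\begin{equation}\label{eq:contrast}
D\le\frac{C_{10}\,G}{\omega\,|c+C_0|\,|c+C_1|}=\sin\psi,\qquad
\psi=\arg\frac{c+C_1}{c+C_0},
\end{equation}
with $0\le\psi\le\pi$. For the ladder, $D=\sin\psi$. Our readout requirement is
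\begin{equation}\label{eq:spec}
D(\omega)\ge\sin\theta\quad\text{for all }\omega\in\mathcal R,
\end{equation}
with a given $0<\theta<\pi/2$.

Contrast is also the relevant quantity when the probe is limited by the drive that the qubit tolerates. For a lossless network with one line and incident power $P$, the qubit voltages in the two states obey $|v_0v_1|=4PD/\omega C_{10}$. The squared separation therefore grows at the rate
\[
4D^2P/\hbar\omega=D\,C_{10}\,|v_0v_1|/\hbar,
\]
which at fixed $|v_0v_1|$ depends on the network only through $D$.

\subsection{Limit on the Relaxation Time}\label{sec:limit}

Consider any admissible network of order $N$. Write $c=A/M$ in lowest terms, with $M$ monic of degree $n\le2N+1$. Because $Y$ is PR and $Y(0)=0$, both $c(0)$ and $c(\infty)$ are finite and nonnegative. The natural frequencies for qubit state $i$ are the zeros of $P_i=A+C_iM$, which has degree $n$. We split the following product into even and odd parts:
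\begin{equation}\label{eq:H}
H(s)=P_1(s)P_0(-s)=U(x)+sE(x).
\end{equation}
On the imaginary axis $H=|M|^2(c+C_1)(c^*+C_0)$, and so $\tan\psi=\omega E/U$. The polynomial $E$ has degree at most $n-1\le2N$. The polynomial $U$ has degree $n$, a positive leading coefficient, and $U(0)>0$.

If $n=2N+1$, these properties force $U$ to have a negative root, and we write $U=(1+\tau^2x)V$. If $n\le2N$, we set $\tau=0$ and $V=U$. In either case
\begin{equation}\label{eq:r}
\tan\psi=\frac{\omega\,r(x)}{1+\tau^2x},\qquad r=\frac EV,
\end{equation}
where $r$ has degree at most $2N$.

In the qubit band, the third admissibility condition gives $\mathrm{Re}[(c+C_1)(c^*+C_0)]\ge(1-\epsilon)^2C_0C_1$. The imaginary part of the same product is $C_{10}G/\omega$. Hence
\begin{equation}\label{eq:rQ}
0\le r(x)\le\frac{(1+\tau^2x)\,\sigma G}{(1-\epsilon)^2\omega^2}
\le\frac{(1+\tau^2x_2)\,\sigma C_\Sigma}{(1-\epsilon)^2\,\omega_2^2\,T_{\mathcal Q}}.
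\end{equation}
In the readout band, Eqs.~\ref{eq:contrast} and \ref{eq:spec} give $|\tan\psi|\ge\tan\theta$. Because $x>x_2$ there,
\begin{equation}\label{eq:rR}
|r(x)|\ge(1+\tau^2x_2)\tan\theta/\omega_4 .
\end{equation}
Isolated frequencies at which $\psi$ is undefined are covered by continuity. We divide $r$ by the right side of Eq.~\ref{eq:rR} and apply Zolotarev's theorem. The unknown $\tau$ cancels, leaving
\begin{equation}\label{eq:limit}
T_{\mathcal Q}\le\frac{T_N^{\max}}{(1-\epsilon)^2},\qquad
T_N^{\max}=\frac{\sigma C_\Sigma\,\omega_4}{\omega_2^2\,\zeta_N\tan\theta}.
\end{equation}
This is our first result: \emph{every admissible network of order $N$ that meets the readout requirement obeys Eq.~\ref{eq:limit}.} Neither band has been assumed narrow. The qubit enters $T_N^{\max}$ only through the number $\sigma C_\Sigma$, and each added resonator raises the limit by about $(16/m)^2$.

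\subsection{Reaching the Limit}\label{sec:reach}

We now run the argument backwards. Choose $\tau>0$, $\lambda>0$, distinct notches $\xi_k\in[x_1,x_2]$, and a real monic polynomial $V$ of degree $2N$ that is positive on $[0,x_2]$. Set
\begin{equation}\label{eq:Hdesign}
H(s)=(1+\tau^2x)V+sE,\qquad E=\lambda\prod_{k=1}^N(x-\xi_k)^2 .
\end{equation}
For $\omega\ge0$, $H(j\omega)$ never vanishes and stays in the closed upper half-plane. Its argument is zero at $\omega=0$ and tends to zero as $\omega\to\infty$. By the argument principle, $H$ has $2N+1$ zeros on each side of the imaginary axis. It is therefore a positive multiple of $P_1(s)P_0(-s)$, where each $P_i$ is a real polynomial of degree $2N+1$ with all its zeros in the open left half-plane. We give $P_i$ the leading coefficient $C_i$ and define
\begin{equation}\label{eq:AM}
M=\frac{P_1-P_0}{C_{10}},\qquad A=P_0-C_0M,\qquad c=\frac AM .
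\end{equation}
Then $P_i=A+C_iM$, $c(\infty)=0$, and Eq.~\ref{eq:r} holds with the chosen $E$ and $V$.

Let subscripts $e$ and $o$ denote the parts of a polynomial that are even and odd in $s$. We require one condition:
\begin{equation}\label{eq:cond}
M_e>0\quad\text{for }0\le x\le x_2 .
\end{equation}
Under this condition $Y=sc$ is PR. To see this, consider
\[
Z=\frac{1}{s(c+C_0)}=\frac{P_1/P_0-1}{sC_{10}} .
\]
Its only pole in the closed right half-plane is at $s=0$, with residue $M(0)/P_0(0)>0$. On the imaginary axis, $\mathrm{Re}\,Z=|P_1/P_0|\sin\psi/\omega C_{10}\ge0$. Thus $Z$ is PR. The function $Y=1/Z-sC_0$ is $1/Z$ with its pole at infinity removed, so it is PR as well.

Condition \ref{eq:cond} holds whenever the readout response is narrow enough. Let $V\to(x-x_R)^{2N}$ and $\lambda\to0$ at fixed $\tau$. The zeros of $H$ then tend to those of $(1-\tau^2s^2)(s^2+x_R)^{2N}$. In each half-plane one zero tends to a real point, and the other $2N$ tend in conjugate pairs to $\pm j\omega_R$. It follows that
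\[
P_0/C_0,\quad P_1/C_1,\quad M\ \longrightarrow\ (s+1/\tau)(s^2+x_R)^N,
\]
and $A\to0$. Hence $M_e\to(x_R-x)^N/\tau$, which gives Eq.~\ref{eq:cond}. We also find $\epsilon\equiv\max_{\mathcal Q}|c|/C_0\to0$, so the network is admissible and the qubit stays weakly loaded.

In the qubit band $V>0$, so $\sin\psi\le\tan\psi$. Eqs.~\ref{eq:contrast} and \ref{eq:r} then give
\begin{equation}\label{eq:Gladder}
\sigma G/\omega^2\le(1+\epsilon)^2\,r(x).
\end{equation}
We now take $r=r_*(1+\tau^2x_4)\tan\theta/\omega_3$, which fixes $V$, $\lambda$ and the notches. By Eq.~\ref{eq:r}, $|\tan\psi|\ge\tan\theta$ on $\mathcal R$, so a lossless realization meets the readout requirement. As $B\to0$, the zeros of $V$ tend to $x_R$, and $r_*(x_3)=1$ shows that $\lambda=O(B^{2N})$. The preceding limit therefore applies. Inserting $r_*\le\zeta_N$ in Eq.~\ref{eq:Gladder} gives
\begin{equation}\label{eq:achieve}
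T_{\mathcal Q}\ge\frac{\omega_3}{\omega_4}\,\frac{T_N^{\max}}{(1+\epsilon)^2(1+\omega_4^2\tau^2)} .
\end{equation}
The ratio of the right side to $T_N^{\max}$ tends to $1/(1+\omega_R^2\tau^2)$ as $B\to0$, and $\tau$ may be chosen as small as we like. \emph{The limit of Eq.~\ref{eq:limit} is therefore asymptotically sharp, including its constant, for every $N$.}

\subsection{Extraction of the Circuit Elements}\label{sec:extract}

It remains to show that this admittance is that of our ladder. We use the classical zero-shifting procedure \cite{Guillemin1957}. In general that procedure can produce negative elements, and we must check that here it does not.

First move a capacitance $C_\infty$, with $0<C_\infty<C_\Sigma$, from the qubit into the network, so that $c$ is replaced by $c+C_\infty$. The physical circuit is unchanged. The new function $c=A/M$ has four properties:
\begin{enumerate}
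\item[(a)] $sc$ is PR, and $0<c(\infty)<\infty$;
\item[(b)] $M$ has degree $2N+1$;
\item[(c)] $W=A_eM_o-A_oM_e$ is a nonzero multiple of $s\prod_{k=1}^N(x-\xi_k)^2$;
\item[(d)] $M_e$ has no zero for $0\le x\le x_2$.
\end{enumerate}
Property (c) holds because the odd part of Eq.~\ref{eq:H} is $C_{10}W$. For $N\ge1$ we will remove one section and recover the same properties with $N-1$.

A common zero of $A$ and $M$ would be a zero of $W$, hence at $x=0$ or some $x=\xi_k$, and this is excluded by (d). The fraction is thus in lowest terms, and $\hat c=A_e/M_e$ has the Foster form
\[
\hat c(x)=\hat c(\infty)+\sum_l\frac{\gamma_l}{1-x/p_l},\qquad \gamma_l\ge0,\quad p_l>x_2 .
\]
It is not constant. If it were, $M_e$ would divide $W$ and so be constant by (c) and (d). But $M$ has a negative real zero and none in the open right half-plane, so its $s^{2N}$ coefficient is nonzero. Therefore $\hat c$ has positive slope on $[0,x_2]$.

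Pick one notch $\xi$. Since $W$ vanishes there, $c$ equals the real number $\hat c(\xi)$ at $s=\pm j\sqrt\xi$. We take this number as the series capacitor, and note that
\[
C_c=\hat c(\xi)>\hat c(0)=c(0)\ge c(\infty)>0 .
\]
Subtracting $1/sC_c$ from the impedance removes only part of its pole at the origin. The remaining admittance, $sC_cA/(C_cM-A)$, is therefore PR. It has poles at $\pm j\sqrt\xi$, which contribute a term $sa/(1-x/\xi)$ with $a>0$. Its capacitance at infinity is $[1/c(\infty)-1/C_c]^{-1}>0$, and we choose any positive $b$ smaller than this. Removing the branch of Eq.~\ref{eq:branch} leaves a PR admittance $sA'/M'$ with
\[
M'=\frac{C_cM-A}{1-x/\xi},\qquad A'=\frac{C_cA-aM'}{1-x/\xi}-bM' .
\]
Properties (a) and (b) are immediate, and substitution gives
\[
W'=\frac{C_c^2\,W}{(1-x/\xi)^2},\qquad
M'_e=M_e\,\frac{\hat c(\xi)-\hat c(x)}{1-x/\xi}.
\]
The first identity is (c) with one notch removed. The second gives (d), because $\hat c$ has positive slope.

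After $N$ steps we are left with $c=c(\infty)+C_{c,N+1}/(1+s\tau_0)$. Passivity and $W\ne0$ make both $C_{c,N+1}$ and $\tau_0$ positive. The constant $c(\infty)$ is added to the last $b$. The other term is the output capacitor in series with a resistor. A lossless transformer can convert this resistor to $Z_{\rm env}$, although in Sec.~\ref{sec:transmon} the free capacitances suffice. The ladder thus realizes the design exactly, with $N$ inductors and only positive elements.

\subsection{Relaxation Time for a Prescribed Readout Response}\label{sec:prescribed}

The optimum above has equal ripples in contrast. One may prefer another response, for example one that rings down faster. Let $\nu=\omega-\omega_R$. A single resonator with shift $\pm\chi$ and linewidth $\kappa$ has
\[
\cot\psi=(\nu^2+\kappa^2/4-\chi^2)/\chi\kappa .
\]
If that resonator is instead coupled at rate $J$ to a second one of linewidth $\kappa$, the characteristic polynomials are $(\nu\mp\chi)(\nu-j\kappa/2)-J^2$, and
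\begin{equation}\label{eq:two}
\cot\psi=\frac{(\nu^2-J^2)^2+\nu^2\kappa^2/4-\chi^2(\nu^2+\kappa^2/4)}{\chi\kappa J^2}.
\end{equation}
In general we prescribe $\cot\psi\to p(\nu/\Lambda)$ in the narrow-band limit $\Lambda\to0$, where $p$ is a real monic polynomial of degree $2N$. In the two cases above, $\Lambda^2=\chi\kappa$ and $\Lambda^4=\chi\kappa J^2$. The zeros of $p+j$ fix the natural frequencies for both qubit states, so $p$ determines the ring-up and ring-down as well.

Consider any family of admissible networks of order $N$ with this limit. Regard $(1+\tau^2x_R)V/\omega_R$ and $E$ as polynomials in $y=(x-x_R)/2\omega_R\Lambda$, and scale their joint coefficient vector to unit length. By Eq.~\ref{eq:r}, every limit point $(V_\infty,E_\infty)$ obeys $V_\infty=pE_\infty$. Both have degree at most $2N$, so $E_\infty$ is a nonzero constant. All $2N$ zeros of $V$ thus tend to $x_R$, and uniformly on the qubit band
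\begin{equation}\label{eq:rnarrow}
r(x)=[1+o(1)]\,\frac{1+\tau^2x_R}{\omega_R}\,(2\omega_R\Lambda)^{2N}\,\Pi(u),
\end{equation}
where
\[
u=\frac1{x_R-x},\qquad \Pi(u)=\frac{E(x)\,u^{2N}}{E(x_R)} .
\]
Here $\Pi$ is a monic polynomial of degree $2N$ in $u$, and it is nonnegative on the band. Let the band correspond to $|u-\bar u|\le h$. By Chebyshev's theorem, a monic polynomial of degree $2N$ reaches at least $2(h/2)^{2N}$ in modulus on this interval. Applying this to $\Pi-\frac12\max\Pi$ gives $\max\Pi\ge4(h/2)^{2N}$. Eq.~\ref{eq:rQ} now yields $T_{\mathcal Q}\le[1+o(1)]\,T_\Lambda/(1-\epsilon)^2$, with
\begin{equation}\label{eq:TLambda}
T_\Lambda=\frac{\sigma C_\Sigma\,\omega_R}{4\,\omega_2^2\,(\omega_R h\Lambda)^{2N}} .
\end{equation}

For the ladder, take $V=(2\omega_R\Lambda)^{2N}p(y)$ in Eq.~\ref{eq:Hdesign}, and fix $\lambda$ by $E(x_R)=(1+\tau^2x_R)(2\omega_R\Lambda)^{2N}/\omega_R$. This gives the prescribed response, and Secs.~\ref{sec:reach} and \ref{sec:extract} apply for small $\Lambda$. We have $\Pi=\prod_k(u-u_k)^2$ with $u_k=1/(x_R-\xi_k)$. The choice
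\begin{equation}\label{eq:notches}
\frac1{x_R-\xi_k}=\bar u-h\cos\frac{(2k-1)\pi}{2N}
\end{equation}
makes $\Pi$ the square of a monic Chebyshev polynomial, with maximum $4(h/2)^{2N}$. Eq.~\ref{eq:Gladder} then gives $T_{\mathcal Q}/T_\Lambda\to1$ as first $\Lambda$ and then $\tau$ tend to zero. \emph{For every such readout response, the ladder with the notches of Eq.~\ref{eq:notches} is asymptotically optimal among admissible networks of order $N$.} The best notch positions do not depend on the response chosen.

\subsection{Measurement Time and the Assignment Fidelity}

A similar limit holds for any pulse shape, with no requirement that the contrast be high throughout a band. Let $\mathcal R$ now be the detection window, and let the probe have duration $t_m$ and contain $n_{\rm in}$ photons. We write the squared separation of the detected fields as $4\bar D^2n_{\rm in}$. With amplifier efficiency $\eta$, the assignment fidelity of Ref.~\cite{Bronn2015} becomes
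\[
F=\tfrac12\Big[1+\mathrm{erf}\sqrt{2\eta\bar D^2n_{\rm in}}\Big].
\]
Suppose that the probe is used efficiently, with $\bar D^2>1/2$.

By the Cauchy--Schwarz inequality, the probe carries at most $t_mn_{\rm in}/2\pi$ photons per unit angular frequency. Let $\mathcal S\subset\mathcal R$ be the set on which $|\tan\psi|\ge1$. Eq.~\ref{eq:contrast} gives $\bar D^2\le\frac12+t_m|\mathcal S|/4\pi$. In the variable $x$, the set $\mathcal S$ is thus a finite union of intervals of total length
\[
\ell\ge4\pi\omega_3(2\bar D^2-1)/t_m .
\]
Scale $r$ as in Sec.~\ref{sec:limit} with $\tan\theta=1$, so that $|r|\ge1$ on $\mathcal S$ and $0\le r\le z$ on $[x_1,x_2]$.

Since $\mathcal S$ need not be an interval, we use a potential argument of the kind introduced by Gonchar \cite{Gonchar1969}. Let $\Phi(w)$ be the uniform average of $\ln|x-w|$ over $\mathcal S$, minus its arcsine-weighted average over $[x_1,x_2]$. The first average is at least $\ln(\ell/2e)$ and the second is at least $\ln[(x_2-x_1)/4]$. For $w$ in either set, both are at most $\ln(x_4-x_1)$. The function $\Phi$ is continuous on the Riemann sphere and harmonic off the two sets, so it takes its extremes on them. Hence
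\[
\max\Phi-\min\Phi\le\ln\frac{8e\,(x_4-x_1)^2}{\ell\,(x_2-x_1)} .
\]
The same difference of averages, applied to $\ln|r|$, is at least $-\ln z$. It also equals the sum of $\Phi$ over the zeros of $r$ minus the sum over its poles. On the sphere there are equally many of each, and at most $2N$. Thus Eq.~\ref{eq:limit} holds with $\tan\theta=1$ and with $\zeta_N$ replaced by
\begin{equation}\label{eq:time}
\left[\frac{\pi\omega_3(x_2-x_1)(2\bar D^2-1)}{2e\,(x_4-x_1)^2\,t_m}\right]^{2N}.
\end{equation}

The lifetime can therefore grow no faster than $t_m^{2N}$. The ladder attains this power. A rectangular pulse has at most a fraction $8/\pi Bt_m$ of its photons outside a band of width $B$, so any fixed $\bar D<1$ is reached with $B\propto1/t_m$ and a suitable $\theta$. Eq.~\ref{eq:achieve} then gives $T_{\mathcal Q}\propto t_m^{2N}$.

\subsection{Application to the Transmon Qubit}\label{sec:transmon}

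We now apply these results to the transmon of Ref.~\cite{Bronn2015}. We evaluate the limit, design a two-resonator ladder, and compare it with existing circuits of the same order.

\subsubsection{Numerical Values of the Limit}

The qubit parameters are listed in Table~\ref{tab:params}, and Eq.~\ref{eq:C01} gives $\sigma C_\Sigma=0.701$. We protect 4.5--5.5~GHz and require $\tan\theta=3$, a contrast of about 0.95, over $B/2\pi=30$~MHz. Then $m=0.01467$ and $q(m)=9.23\times10^{-4}$, so that
\[
T_{N=1}^{\max}=1.2~\mu\mathrm s,\qquad T_{N=2}^{\max}=1.4~\mathrm s .
\]
No one-resonator circuit can combine this readout with useful protection over the band, whereas two resonators are ample.

For $N=2$, the equal-ripple response is Eq.~\ref{eq:two} with $(\chi,J,\kappa)/2\pi\approx(9.0,10.7,18.4)$~MHz. Its slower mode has a linewidth of only 5.4~MHz. We therefore trade some lifetime for speed and adopt the values $(9.0,24.4,88)$~MHz of Ref.~\cite{Spring2026}, for which the slower mode has a linewidth of 29~MHz. Eq.~\ref{eq:TLambda} gives $T_\Lambda=55$~ms for this response.

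\begin{table}
\renewcommand{\arraystretch}{1.25}
\caption{Parameters of the Two-Resonator Ladder}
\label{tab:params}
\centering
\begin{tabular}{|l|c|c|}\hline
Total qubit capacitance & $C_\Sigma$ & 65.0 fF\\\hline
Qubit transitions & $\omega_{\rm ge,ef}/2\pi$ & 5.000, 4.703 GHz\\\hline
Readout frequency & $\omega_R/2\pi$ & 6.5 GHz\\\hline
State capacitances & $C_0,\ C_1$ & 26.54, 37.18 fF\\\hline
Line impedance & $Z_{\rm env}$ & 50 $\Omega$\\\hline
Notch frequencies & $\sqrt{\xi_k}/2\pi$ & 4.7584, 5.4216 GHz\\\hline
Series capacitors & $C_{c,k}$ & 15.0, 3.42, 58.3 fF\\\hline
Filter capacitors & $C_{F,k}$ & 342.6, 160.7 fF\\\hline
Resonator capacitors & $C_{R,k}$ & 371.8, 222.5 fF\\\hline
Resonator inductors & $L_{R,k}$ & 1.566, 2.249 nH\\\hline
\end{tabular}
\end{table}

\subsubsection{Determination of the Circuit Elements}

The notches in Table~\ref{tab:params} follow from Eq.~\ref{eq:notches}. The other elements are chosen to give the desired response to leading order in its bandwidth. Both nodes resonate at $\omega_R$, where they have mode capacitances $\tilde C_k=x_Ra_k\xi_k/(x_R-\xi_k)^2$, equal to 409 and 506~fF. The ladder supplies $C_\infty=13.86$~fF of the qubit capacitance. The first node is loaded by $C_{c,1}$ in series with $C_i-C_\infty$, which differs between the two states by $\Delta C=2.26$~fF. The expressions
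\begin{gather*}
\chi\approx\frac{\omega_R\,\Delta C}{4\tilde C_1},\qquad
J\approx\frac{\omega_RC_{c,2}}{2(\tilde C_1\tilde C_2)^{1/2}},\\
\kappa\approx\frac{x_RZ_{\rm env}C_{c,3}^2}{\tilde C_2\,(1+x_RZ_{\rm env}^2C_{c,3}^2)}
\end{gather*}
then return 9.0, 24.4 and 88~MHz.

\subsubsection{$T_1(\omega)$ Spectrum}

The lifetime can be checked directly from the elements, without the synthesis. With the line end grounded, the transfer capacitance of the ladder is
\[
c_t=\frac{C_{c,1}C_{c,2}C_{c,3}}{c_1c_2-C_{c,2}^2},
\]
where $c_k=C_{c,k}+C_{c,k+1}+b_k+a_k/(1-x/\xi_k)$. The current into a resistive load cannot exceed the short-circuit current of a lossless network, so $T_1\ge C_\Sigma/\omega^2Z_{\rm env}c_t^2$. The quantity $|c_t|$ peaks at the two band edges and between the notches, near 5.17~GHz. At 4.5, 5.17 and 5.5~GHz it equals 4.59, 4.67 and 4.74~aF, which gives lifetimes of 77, 57 and 48~ms.

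Thus $T_{\mathcal Q}\approx48$~ms, or 87\% of $T_\Lambda$. The shortfall is accounted for by the loading factor $|c+C_0||c+C_1|/C_0C_1\approx1.13$. For comparison, the circuit of Ref.~\cite{Bronn2015} exceeds 10~ms over 43~MHz, with one resonator and a linewidth six times smaller than that of our slower mode.

\subsubsection{Comparison with Other Two-Resonator Circuits}

At a fixed readout response, Eq.~\ref{eq:rnarrow} shows that weakly loading circuits with small $\tau$ differ only through $\Pi$. A capacitively coupled resonator and bandpass filter has $E\propto x^4$. The lumped equivalent of the circuit of Ref.~\cite{Spring2024}, in which a parallel $LC$ joins the two resonators, has $E\propto x^2(x-\xi)^2$.

Let $d_1<d_2$ be the values of $u-1/x_R$ at the band edges. With no notch, $\max\sqrt\Pi=d_2^2$. With one notch, the best $\xi$ equalizes the extremes on its two sides, which gives
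\[
\max\sqrt\Pi=
\begin{cases}
(\sqrt2-1)^2d_2^2, & d_1\le(\sqrt2-1)d_2,\\[2pt]
\dfrac{d_1d_2(d_2-d_1)}{d_1+d_2}, & \text{otherwise.}
\end{cases}
\]
For the ladder, $\max\sqrt\Pi=(d_2-d_1)^2/8$. Table~\ref{tab:compare} lists the resulting lifetimes. The ladder improves on the best-tuned single notch by factors of 60.7, 11.6 and 2.5 for the three bands. By Sec.~\ref{sec:prescribed}, no admissible network of order two improves on the last column at leading order.

\begin{table}
\renewcommand{\arraystretch}{1.25}
\caption{Leading-Order $T_{\mathcal Q}$ for Two Resonators with $(\chi,J,\kappa)/2\pi=(9.0,24.4,88)$ MHz}
\label{tab:compare}
\centering
\begin{tabular}{|c|c|c|c|}\hline
Band (GHz) & No notch & Best single notch & Ladder\\\hline
4.75--5.25 & 0.50 ms & 23 ms & 1.4 s\\\hline
4.5--5.5 & 0.14 ms & 4.8 ms & 55 ms\\\hline
3.0--5.8 & 0.022 ms & 0.74 ms & 1.9 ms\\\hline
\end{tabular}
\end{table}

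\subsubsection{Sensitivity to Errors}

Each notch is set by the three elements of a single branch. Suppose that both notch frequencies of the 1-GHz design are off by up to 1\%, with the readout response held fixed. Since $|(u-u_1)(u-u_2)|$ is convex in each $u_k$, it suffices to check the four extreme cases. The worst has both notches low and reduces $T_{\mathcal Q}$ by a factor of 2.8. This still leaves a factor of four over a perfectly tuned single notch.

A stray capacitance from the qubit to the line adds to $c_t$ and displaces the notches, so it must be included in the design at the level of a few aF. The lifetimes quoted are radiative. Material loss in the qubit and in the resonators will shorten the observed $T_1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found the longest radiative lifetime that a readout network with $N$ resonances can provide over a band of qubit frequencies, either at a given contrast and bandwidth or at a given readout response. In the narrow-band limit both optima are reached by a ladder in which every resonator also forms a notch. The circuit of Ref.~\cite{Bronn2015} is the first member of this family. The second member outperforms the lumped models of existing two-resonator circuits with no change in readout speed. The limit assumes linear response, a two-terminal qubit probed above its band, and a finite number of modes. It constrains a distributed structure only through a lumped model that retains every mode contributing to the response. A corresponding limit in terms of physical length, and one for filters shared among several qubits, remain open.

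\end{document}
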